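\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\BAut}{\mathcal B\!\Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Families of product-quotient surfaces and double cosets]
{On the description of families of product-quotient surfaces by double cosets}
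\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{product-quotient surfaces, Hurwitz moves, double cosets}
\subjclass[2020]{14J29, 14H30}

\begin{abstract}
Fallucca proved that the families of regular product-quotient surfaces built
from two given topological types of $G$-coverings of $\PP^1$ correspond to
double cosets in $\Aut(G)$. We give a simpler proof.
\\
All parts of the algebraic statement follow from a single formula, which gives
the double coset of a family explicitly and involves no computation with braids.
\\
The geometric statement then needs only one lemma on a single curve. We prove it
from the Riemann Existence Theorem and two classical facts on homeomorphisms of
the sphere, without Teichm\"uller theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Quotients of a product of two curves by a finite group $G$ have been studied
systematically since the work of Catanese \cite{Cat00}. In the regular case such
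a surface is encoded by two spherical systems of generators of $G$, and sorting
the surfaces into families becomes an orbit problem for pairs of systems. This
problem was treated in \cite{BC04}, \cite{BCG08} for free actions, and in
\cite{BCGP12}, \cite{BP12} in general. A version for rigid varieties with more
factors is considered in \cite{FGR25}.

For one curve of small genus, the orbits are tabulated in \cite{CGP23}. The main
theorem of Fallucca's paper \cite{Fal24} explains how to pass from one curve to
two. Its short form \cite[Thm.~0.1]{Fal24} is as follows; the terms are defined
in Section~\ref{sec:main}.

\begin{theorem}[Fallucca]\label{thm:short}
Suppose that the spherical systems of generators $V_1$ and $V_2$ of a finite
group $G$ define distinct topological types of $G$-coverings of $\PP$. Then the
families of product-quotient surfaces whose two curves have these types
correspond naturally and bijectively to the elements of
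\[
\BAut(G,V_1)\backslash\Aut(G)/\BAut(G,V_2).
\]
\end{theorem}

In this note we give a simpler proof of this result, of its extended form
\cite[Thm.~1.19]{Fal24}, and of the case of equal types
\cite[Cor.~1.21]{Fal24}. These are Theorem~\ref{thm:main} and
Corollary~\ref{cor:unordered} below. No result of \cite{Fal24} is used. We do
not discuss the computer classification to which the theorem is applied there.

There are two simplifications. The first is to divide by the braid groups at the
outset, so that $H_i:=\BAut(G,V_i)$ becomes the stabilizer of a point. Instead
of checking that a map on double cosets is well defined, injective and
surjective, we then solve an equation: the automorphisms $\Phi$ for which
$(V_1,\Phi V_2)$ lies in the family of $(aV_1,bV_2)$ form the set
\[
(aH_1)^{-1}(bH_2)=H_1\,a^{-1}b\,H_2.
\]
The second is to treat the motion of branch points as an action of the group of
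homeomorphisms of the sphere. It commutes with the action of $\Aut(G)$, so
pairs of curves need no argument of their own and no moduli space has to be
constructed.

The ingredients are classical. The link between double cosets and orbits on a
product of two transitive sets is the one behind Mackey's formula; see for
instance \cite{Ker99}. The link between braid orbits and deformations of
coverings goes back to Hurwitz \cite{Hur91}; see \cite{FV91}, \cite{GT22},
\cite{Deb26} for modern accounts. Both are proved below in the form needed. Our
contribution is only the shorter route from them to Fallucca's theorem.

Section~\ref{sec:main} contains the proofs. The algebraic
Theorem~\ref{thm:main} depends only on Definition~\ref{def:ssg} and
\eqref{eq:stab}, and can be read first. Section~\ref{sec:remarks} compares the
argument with the earlier one.

\section*{Notation}

Throughout, $G$ is a finite group, $A:=\Aut(G)$, and $r,s\geq 2$. Homeomorphisms
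of surfaces are always orientation preserving, and $M$ is the group of all such
homeomorphisms of $\PP$. Groups act on the left, and paths are multiplied from
left to right. Statement numbers in \cite{Fal24} refer to the arXiv version of
May 2024.

\section{Families of product-quotient surfaces and double cosets}\label{sec:main}

\subsection{Hurwitz classes and $G$-coverings of $\PP$}

\begin{definition}\label{def:ssg}
Let $\D^r(G)$ be the set of \textit{spherical systems of generators} of length
$r$: sequences $V=[g_1,\dots,g_r]$ of non-trivial elements that generate $G$ and
satisfy $g_1\cdots g_r=1$. The group $A$ acts on it entry by entry. The
generator $\sigma_i$ of the braid group $\B_r$ acts by the \textit{Hurwitz move}
\[
[\dots,g_i,g_{i+1},\dots]\longmapsto[\dots,g_ig_{i+1}g_i^{-1},g_i,\dots].
\]
We call the orbit $\B_rV$ the \textit{Hurwitz class} of $V$. The set of
automorphisms of \textit{braid type} on $V$ is
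$\BAut(G,V):=\{a\in A : aV\in\B_rV\}$.
\end{definition}

The two actions commute. Hence $A$ acts on the set $\D^r(G)/\B_r$ of Hurwitz
classes, and the definition reads
\begin{equation}\label{eq:stab}
\BAut(G,V)=\Stab_A(\B_rV).
\end{equation}

\begin{definition}
A \textit{$G$-covering} is a compact connected Riemann surface $C$ with a
faithful holomorphic action of $G$ and a holomorphic map $\lambda\colon C\to\PP$
identifying $C/G$ with $\PP$. Let $\Cov^r(G)$ be the set of $G$-coverings with
$r$ branch points, up to equivariant biholomorphism over $\PP$.

For $a\in A$, an \textit{$a$-homeomorphism} $f\colon C\to C'$ is a homeomorphism
such that $f(gp)=a(g)f(p)$ for all $g\in G$, $p\in C$. Two coverings have the
same \textit{topological type} if there is an $a$-homeomorphism between them for
some $a$.
\end{definition}

There are two commuting actions on $\Cov^r(G)$ as well.
\begin{itemize}
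\item For $a\in A$, the covering $aC$ has the same curve and projection as $C$,
and $g$ acts on it as $a^{-1}(g)$ acts on $C$.
\item For $h\in M$, the covering $hC$ is the same topological $G$-space as $C$,
with projection $h\circ\lambda$ and the unique complex structure making this
projection holomorphic. This structure is pulled back away from the ramification
points. It extends over them because a finite connected covering of a punctured
disc has the form $z\mapsto z^m$.
\end{itemize}
We have
\begin{equation}\label{eq:homeo}
\text{there is an $a$-homeomorphism } C\to C'
\iff C'=haC\ \text{ for some } h\in M.
\end{equation}
Indeed, the identity is an $a$-homeomorphism $C\to haC$. Conversely, an
$a$-homeomorphism $f$ induces some $h\in M$ on the quotients. Then
$f\colon haC\to C'$ is an equivariant homeomorphism over $\PP$. It is
holomorphic away from the ramification points, hence everywhere. In particular,
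topological types are the orbits of $A\times M$.

Put $X:=\{1,\dots,r\}\subset\PP$ and
$M_0:=\{h\in M: h(X)=X,\ h(\infty)=\infty\}$. Let $\eta_1,\dots,\eta_r$ be the
standard counterclockwise loops around the points of $X$, so that
\[
\Gamma:=\pi_1(\PP\setminus X,\infty)
=\langle\eta_1,\dots,\eta_r\mid\eta_1\cdots\eta_r\rangle.
\]
If $C$ has branch locus $X$ and $p\in C$ lies over $\infty$, the
\textit{monodromy} $\mu\colon\Gamma\to G$ of $(C,p)$ is the homomorphism such
that the lift of $\gamma$ starting at $p$ ends at $\mu(\gamma)p$. We take the
following three facts from the literature.

\begin{itemize}
\item[(F1)] The map $(C,p)\mapsto[\mu(\eta_1),\dots,\mu(\eta_r)]$ is a bijection
from isomorphism classes of such pointed $G$-coverings to $\D^r(G)$. This is
covering space theory together with the Riemann Existence Theorem
\cite[Ch.~III, \S4]{Mir95}. We write $V\mapsto(C_V,p_V)$ for its inverse.
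\item[(F2)] The image of $M_0$ in $\Aut(\Gamma)$ is generated by the
automorphisms $s_1,\dots,s_{r-1}$, where $s_i$ sends $\eta_i$ to
$\eta_i\eta_{i+1}\eta_i^{-1}$, sends $\eta_{i+1}$ to $\eta_i$, and fixes the
other $\eta_j$. Indeed, half twists generate $M_0$ up to isotopy
\cite[\S\S9.1--9.2]{FM12}, and they act by these formulas of Artin
\cite[Ch.~1]{Bir74}.
\item[(F3)] Every $h\in M$ is isotopic to the identity \cite{Kne26}.
\end{itemize}

\begin{lemma}\label{lem:one}
The map $V\mapsto C_V$ induces an $A$-equivariant bijection
\[
\D^r(G)/\B_r\longrightarrow\Cov^r(G)/M.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the monodromy of $(C,p)$. That of $(aC,p)$ is $a\circ\mu$, so
$C_{aV}=aC_V$. For $h\in M_0$, that of $(hC,p)$ is $\mu\circ h_*^{-1}$.
Replacing $\mu$ by $\mu\circ s_i$ is the Hurwitz move $\sigma_i$, so (F1) and
(F2) give
\begin{equation}\label{eq:pointed}
W\in\B_rV\iff (C_W,p_W)\cong(hC_V,p_V)\ \text{ for some } h\in M_0.
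\end{equation}
Thus the map is well defined and equivariant. It is surjective because $M$ can
carry any set of $r$ points to $X$.

For injectivity, suppose that $C_W\in M\cdot C_V$. By \eqref{eq:homeo} there is
an equivariant homeomorphism $f\colon C_V\to C_W$. Both $f(p_V)$ and $p_W$ lie
in the open set $U\subset C_W$ where $G$ acts freely. The group of equivariant
homeomorphisms of $C_W$ has open orbits on $U$: a point can be pushed anywhere
inside a small disc disjoint from its translates, and the push can be copied to
the translates by $G$. Since $U$ is connected, there is only one orbit, so we
may assume that $f(p_V)=p_W$. Then $f$ induces some $h\in M_0$ and is an
isomorphism $(hC_V,p_V)\to(C_W,p_W)$. By \eqref{eq:pointed}, $W\in\B_rV$.
\end{proof}

\subsection{The double coset of a pair of coverings}

A pair $(C_1,C_2)\in\Cov^r(G)\times\Cov^s(G)$ defines a regular
\textit{product-quotient surface}, the minimal resolution of the quotient
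$(C_1\times C_2)/G$ by the diagonal action. One usually requires both genera to
be at least $2$. This depends only on the topological types and plays no role
here.

\begin{definition}\label{def:family}
Two ordered pairs, and the surfaces they define, belong to the same
\textit{family} if they are related by the following operations:
\begin{itemize}
\item moving the branch points, that is, deforming either covering $C_i$ through
the coverings $h_tC_i$, where $h_t$ is an isotopy of $\PP$ starting at the
identity;
\item renaming the elements of $G$, that is, passing to $(aC_1,aC_2)$ with
$a\in A$.
\end{itemize}
\end{definition}

These are the operations by which families are described in
\cite[\S\S1.1--1.2]{Fal24}. As there, a surface is considered together with its
presentation as a quotient.

By (F3), the families are the orbits of $A$ acting diagonally on
$\Cov^r(G)/M\times\Cov^s(G)/M$. Apply Lemma~\ref{lem:one} to each factor. The
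map that sends a family to the topological types of its two curves then becomes
\begin{equation}\label{eq:pi}
\begin{split}
\pi\colon\frac{\D^r(G)\times\D^s(G)}{A\times\B_r\times\B_s}
&\longrightarrow
\frac{\D^r(G)}{A\times\B_r}\times\frac{\D^s(G)}{A\times\B_s},\\
[V_1,V_2]&\longmapsto([V_1],[V_2]),
\end{split}
\end{equation}
where $[V_1,V_2]$ stands for the family of $(C_{V_1},C_{V_2})$. This is exactly
the map $\pi$ of \cite{Fal24}, and the main theorem describes its fibres. Write
\[
Q_{V_1,V_2}:=\BAut(G,V_1)\backslash A/\BAut(G,V_2),
\]
and let $[\Phi]$ denote the double coset of $\Phi\in A$.

\begin{theorem}\label{thm:main}
Let $V_1\in\D^r(G)$, $V_2\in\D^s(G)$ and $x=([V_1],[V_2])$.
\begin{enumerate}
\item The class $[V_1,\Phi V_2]$ is determined by $[\Phi]\in Q_{V_1,V_2}$.
\item The map $\theta\colon Q_{V_1,V_2}\to\pi^{-1}(x)$,
$[\Phi]\mapsto[V_1,\Phi V_2]$, is a bijection.
\item Let $V_i'=(\Psi_i,\beta_i)\cdot V_i$, with $\Psi_i\in A$ and $\beta_i$ a
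braid, and let $\theta'$ be the map attached to $V_1',V_2'$. Then
$[\Phi]\mapsto[\Psi_1\Phi\Psi_2^{-1}]$ is a well-defined bijection
$\kappa\colon Q_{V_1,V_2}\to Q_{V_1',V_2'}$, independent of the choice of the
$(\Psi_i,\beta_i)$, and $\theta'\circ\kappa=\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v_i$ be the Hurwitz class of $V_i$, and let $H_i=\BAut(G,V_i)$ be its
stabilizer. The points of $\pi^{-1}(x)$ are the diagonal $A$-orbits in
$Av_1\times Av_2$, that is, the classes $[aV_1,bV_2]$ with $a,b\in A$. Now
\begin{equation}\label{eq:key}
\begin{split}
[V_1,\Phi V_2]=[aV_1,bV_2]
&\iff \exists\,c\in A:\ cv_1=av_1,\ \ c\Phi v_2=bv_2\\
&\iff \exists\,c\in aH_1:\ c\Phi\in bH_2\\
&\iff \Phi\in H_1\,a^{-1}b\,H_2.
\end{split}
\end{equation}
So the preimage of each point of $\pi^{-1}(x)$ under $\Phi\mapsto[V_1,\Phi V_2]$
is exactly one double coset. This is (1) and (2).

Moreover
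$[V_1',\Psi_1\Phi\Psi_2^{-1}V_2']=[\Psi_1V_1,\Psi_1\Phi V_2]=[V_1,\Phi V_2]$.
Hence the formula for $\kappa$ describes the bijection
$(\theta')^{-1}\circ\theta$, which is (3).
\end{proof}

Exchanging $C_1$ and $C_2$ does not change the surface. Taking this into account
gives the following count, whose first part is Theorem~\ref{thm:short}.

\begin{corollary}\label{cor:unordered}
Up to exchange of the factors, the families of product-quotient surfaces whose
curves have the topological types of $C_{V_1}$ and $C_{V_2}$ are in natural
bijection with
\begin{enumerate}
\item $Q_{V_1,V_2}$, if the two types are distinct;
\item the quotient of $Q_{V_1,V_1}$ by $[\Phi]\mapsto[\Phi^{-1}]$, if they
coincide.
\end{enumerate}
\end{corollary}

\begin{proof}
If the types are distinct, exactly one of the two orderings of such a family
lies in $\pi^{-1}([V_1],[V_2])$, and Theorem~\ref{thm:main} applies. If they
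coincide, both orderings lie in $\pi^{-1}([V_1],[V_1])$. The exchange sends
$[V_1,\Phi V_1]$ to $[\Phi V_1,V_1]$, whose double coset is $[\Phi^{-1}]$ by
\eqref{eq:key}.
\end{proof}

\begin{remark}\label{rem:out}
The bijection can be described with no reference to braids. By
Lemma~\ref{lem:one} and \eqref{eq:homeo}, $H_i$ consists of the $a\in A$ for
which $C_{V_i}$ has an $a$-homeomorphism onto itself. Given a pair $(C_1,C_2)$
of the prescribed types, choose any $a_i$-homeomorphisms $C_{V_i}\to C_i$. By
\eqref{eq:key}, the double coset of its family is $H_1a_1^{-1}a_2H_2$.

Each $g\in G$ acts on $C_{V_i}$ as an $a$-homeomorphism, where $a$ is
conjugation by $g$. This recovers the well-known fact that inner automorphisms
are realized by braids, see \cite[Rem.~1.9]{Deb26}. Thus $\Inn(G)\leq H_i$, and
the double cosets can be computed in $\Out(G)$.
\end{remark}

\begin{example}
As a check, we recover by hand the count of \cite[Ex.~1.22]{Fal24}. Let
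$G=S_3\times\mathbb Z_3^2$ and
\[
V=[(t_1,e_1),\ (t_2,e_2),\ (t_2t_1,-e_1-e_2)],
\]
where $t_1\neq t_2$ are transpositions and $e_1,e_2$ is a basis. Both factors of
$G$ are characteristic, so $\Out(G)=\GL_2(\mathbb F_3)$, of order $48$. Let $m$
be the matrix exchanging $e_1$ and $e_2$. Braids permute the conjugacy classes
of the entries of $V$, whose orders are $6,6,3$. So an automorphism of braid
type preserves $\{e_1,e_2\}$. Since $\sigma_1$ acts on $V$ as an automorphism
lying over $m$, the image of $\BAut(G,V)$ in $\Out(G)$ is $\{1,m\}$.

The double coset $\{B,mB,Bm,mBm\}$ has two elements if $B$ lies in the
centralizer $\{\pm1,\pm m\}$ of $m$, and four otherwise. Hence there are
$2+44/4=13$ ordered families. As $\det m=-1$, the matrix $m$ is not a square, so
a double coset is stable under inversion exactly when it contains a solution of
$B^2=1$. It then contains two. There are $14$ solutions, namely $\pm1$ and the
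$12$ conjugates of $m$, so $7$ double cosets are stable. Up to exchange of the
factors there are $(13+7)/2=10$ families.
\end{example}

\section{Some remarks on the earlier proof}\label{sec:remarks}

The algebraic argument of \cite{Fal24} is already elementary, and it produces
the same bijection. It first shows that $\BAut(G,V)$ is a subgroup. It then
records how this subgroup and its double cosets depend on the chosen systems
\cite[Rems.~1.16 and 1.18]{Fal24}. Finally it verifies well-definedness,
surjectivity and injectivity in three separate computations with braids. Here
the first step disappears because of \eqref{eq:stab}. The three computations are
replaced by \eqref{eq:key}, which also gives the inverse map and the effect of
exchanging the factors. The dependence of the double cosets on the chosen
systems comes out as a consequence.

To pass to surfaces, \cite{Fal24} relies on three further results:
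\begin{itemize}
\item the classification of topological types \cite[Thm.~1.7]{Fal24}, quoted
from \cite{GT22}, whose treatment rests on the Dehn--Nielsen--Baer theorem;
\item the connectedness of the space of coverings of a given type, quoted from
\cite{GDH92}, where Teichm\"uller theory is used;
\item the description of families by orbits of pairs of systems
\cite[Prop.~1.13]{Fal24}, with details referred to \cite{BP12} and
\cite{BCGP12}.
\end{itemize}
Here all three are replaced by Lemma~\ref{lem:one} and (F3). The reason one
lemma suffices is that it keeps the action of $\Aut(G)$ instead of dividing by
it. Dividing afterwards gives the topological types, and dividing a product of
two copies gives the families. The papers \cite{GDH92} and \cite{GT22} also
construct algebraic families of curves. We do not reprove that stronger result,
since the count does not need it.

\end{document}
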